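\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\lm}[1]{[\![#1]\!]}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{Exact Onset of Step Bunching on Vicinal Surfaces and Critical Quantum N-mers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine where and how steps first bunch in the lattice terrace-step-kink model with a contact attraction and an inverse-square repulsion of reduced strength $g$. For all small $g$, and for $g\ge4$, we prove that no cluster of any size binds before the pair. At small $g$ the transition is continuous, its exponent is $\beta=1/\sqrt{1+2g}$ rather than the first-order value $1/2$, and it bypasses all bunches below a size of order $g^{-1/2}$. For general potentials with an inverse-square tail we find the sharp weak-coupling criterion that decides whether this transition is preempted by trimers.
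\end{abstract}
\maketitle

A vicinal surface can lower its free energy by collecting its steps into bunches. Silicon miscut from (113) does so on cooling \cite{song}, and double, triple and quadruple steps have been seen on nearby orientations \cite{sudoh}. Since steps are the world lines of hard-core bosons on a chain \cite{jrs}, the onset of bunching is also a question about quantum binding. At what attraction does some cluster, of whatever size, first bind, and how does its energy then grow? In this Letter we answer both questions for weak and for strong elastic repulsion.

Two pictures have been proposed. Continuum renormalization group theories \cite{lassig,bhat} give a critical point whose exponents vary with the repulsion, as they do for two lines \cite{ln}. Shenoy, Zhang and Saam \cite{szs,szs2} kept the lattice and found a sequence of $n$-bunch phases. From numerical work on small bunches they concluded that trimers bind first wherever the pair transition would be continuous. All transitions would then be first order at vanishing step density $s$, and a scaling argument gives $s\propto|T_c(0)-T_c(s)|^{\beta}$ with $\beta=1/2$. Bhattacharjee and Mukherji \cite{bm} later added an independent three-step coupling to the continuum theory, and pair forces tuned to threshold are known to induce such couplings \cite{three}. To our knowledge, no earlier treatment locates the onset on the lattice with control over all cluster sizes. We do so here, and find that at weak repulsion the lattice model has the continuum exponent together with a direct transition to large bunches.

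Let $N$ steps occupy the integer sites $X=(x_1<\dots<x_N)$. We measure energies from that of $N$ isolated steps, in units of the hopping matrix element. The Hamiltonian is
\begin{equation}
H=-\sum_x\big(a^\dagger_{x+1}a_x+a^\dagger_xa_{x+1}-2n_x\big)
+\sum_{x<x'}\big(gv_{x'-x}-u\,\delta_{x'-x,1}\big)n_xn_{x'},
\end{equation}
with $g>0$. The \emph{pure model} of Ref.~\cite{szs} has $v_r=r^{-2}$. We allow any fixed real sequence $v_r=r^{-2}+O(r^{-3})$. Let $E_N(u)$ be the bottom of the $N$-step spectrum. In the extreme dilute limit the free energy per step is $e(u)=\inf_NE_N(u)/N$. Bunching begins at $u_*=\sup\{u:e(u)=0\}$, which cannot exceed the threshold $u_2$ for binding a pair. Put $\Delta=u-u_2$, define $\theta>0$ by $g=2\theta(1+\theta)$, and set
\begin{equation}
\beta=\frac1{1+2\theta}=\frac1{\sqrt{1+2g}},\qquad
w_r=\sum_{m>r}v_m,\qquad S=\sum_{r\ge1}w_r^2 .
\end{equation}
Below, $c$ and $C$ are positive constants that depend only on $v$. Any further dependence is shown by a subscript, and no constant depends on $N$. We prove the following.

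(A) In the pure model with $g\ge4$ we have $u_*=u_2$. The transition is first order: $-\Delta\le e\le-c_g\Delta$ for $\Delta>0$.

(B) If $S\ne\pi^2/12$, there is $g_0>0$ such that for every $g<g_0$,
\begin{equation}
u_*=u_2\quad\text{if } S>\frac{\pi^2}{12},\qquad\qquad
E_3(u_2)<0\ \text{ and }\ u_*<u_2\quad\text{if } S<\frac{\pi^2}{12}.
\end{equation}

(C) Let $S>\pi^2/12$ and $g<g_0$, and let $\Delta>0$ be small enough, depending on $g$. Then
\begin{gather}
-C_g\Delta^{2\beta}\le e\le-c\,\Delta^{2\beta},\label{expo}\\
-C(n\Delta)^{2\beta}\le E_n/n\le-c\,(n\Delta)^{2\beta}\qquad(3\le n\le g^{-1/2}).\label{nmer}
\end{gather}
The transition is continuous, and no bunch of fewer than $c\,g^{-1/2}$ steps attains $e$.

The pure model falls in the first case of (B). Indeed, Euler's identity $\sum_{m>m'}m^{-2}m'^{-1}=\zeta(3)$ gives $\sum_{m,m'\ge1}\min(m,m')/(mm')^2=3\zeta(3)$, so that
\begin{equation}
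S=3\zeta(3)-\zeta(2)^2=0.900\ldots\;>\;\pi^2/12=0.822\ldots
\end{equation}

We start from the pair problem. States $\psi$ will be real, finitely supported and, unless stated otherwise, normalized. Call two configurations that differ by one hop an edge, $X\sim X'$. Then
\begin{equation}
\av H=\sum_{\rm edges}[\psi(X)-\psi(X')]^2+\Big\langle\sum_{i<j}V(x_j-x_i)\Big\rangle,
\qquad V(r)=gv_r+(2-u)\delta_{r,1}.\label{form}
\end{equation}
In both regimes we shall construct a bounded positive solution of
\begin{equation}
f(r+1)+f(r-1)-2f(r)=\tfrac12gv_rf(r)\quad(r\ge2),\qquad f(1)=1.\label{pair}
\end{equation}
Let $H_0$ be the Hamiltonian at the attraction
\begin{equation}
u_2=4+gv_1-2f(2).\label{u2}
\end{equation}
Write $\psi=J\phi$ with $J=\prod_{i<j}f(x_j-x_i)$, a lattice form of Sutherland's product state \cite{suth}. Expanding the squares gives
\begin{equation}
\av{H_0}=\cD+\av W,\quad
\cD=\sum_{\rm edges}JJ'(\phi-\phi')^2,\quad
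W=\sum_{i<j}V(x_j-x_i)+\sum_{X'\sim X}\Big(1-\frac{J'}J\Big),\label{rep}
\end{equation}
where primes denote values at $X'$. For $N=2$ we have $W=0$, so $H_0\ge0$. Now cut $\phi=1$ off linearly at separation $L$, and much more slowly in the center of mass. This costs $O(1/L)$ per unit length of center-of-mass motion, while raising $u$ by $\Delta$ gains $\Delta$. Thus Eq.~(\ref{u2}) is the pair threshold.

We write $r_i=x_{i+1}-x_i$ and $R_i=x_{i+1}-x_{i-1}$, taking missing distances to be infinite. Let $\cP$ count the indices with $r_i=1$, and $\cC$ those with $R_i=2$. In particular $H=H_0-\Delta\cP$.

The low-temperature case (A), where $\theta\ge1$, is elementary. In terms of $p_r=1-f(r+1)/f(r)$, Eq.~(\ref{pair}) reads $p_{r-1}/(1-p_{r-1})=p_r+g/(2r^2)$. Iterate downward from $p_L=0$ and let $L\to\infty$. The iterates increase to a solution with $0<p_r<1$ and
\begin{equation}
p_r\le\frac{\theta}{r+q},\qquad q=\frac{1+\theta}2\ge1.\label{pbound}
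\end{equation}
Each iteration preserves this bound. It is trivial for $p_{r-1}$ if $r\le q$, and otherwise follows from $\theta/(r-q)-\theta/(r+q)\ge g/(2r^2)$.

In Eq.~(\ref{form}) at $u=u_2$, assign to step $i$ its own hops and the potential $\frac12V(r_{i-1})+\frac12V(r_i)+g/R_i^2$. The unassigned repulsions are nonnegative. We show that each assigned form is nonnegative when the other steps are held fixed. For $i=1,N$ this is the pair problem. For $R_i=2$ the form is $g/4-2p_1$, which is nonnegative by Eq.~(\ref{pbound}) because $(1+\theta)(3+\theta)\ge8$.

For $R_i=R\ge3$, cut the range of $x_i$ in the middle. Drop the central edge if $R$ is odd, and share the central potential equally if $R$ is even. Each half is a chain $1\le a\le n=\lfloor R/2\rfloor$ with potential $\frac12V(a)+\epsilon_a$. Here $\epsilon_a\ge3g/(2R^2)$, except that $\epsilon_n=g/(2R^2)$ for even $R$. Since $g\ge4\theta$, the sum $\sum_a\epsilon_a$ is at least $6n\theta/(2n+1)^2$ for odd $R$ and $(3n-2)\theta/(2n^2)$ for even $R$. Both exceed $\theta/(n+1)\ge p_n$.

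Suppose the lowest eigenvalue $\lambda$ of this chain were negative. Its positive eigenvector $\psi$ would be convex for $a\ge2$ and decreasing at the free end, hence decreasing throughout. Pairing the eigenvalue equation with $f$ would give
\[
\lambda\sum_af(a)\psi(a)=\sum_a\epsilon_af(a)\psi(a)-p_nf(n)\psi(n)\ge0,
\]
a contradiction. So $H_0\ge0$ for every $N$, and $e\ge-\Delta$. Finally $f\to0$, since a positive limit would force $f(r)-f(r+1)\ge c_g/r$. The function $r^{-3/4}$ is a supersolution of Eq.~(\ref{pair}) at large $r$, so the maximum principle gives $\sum f^2<\infty$. Hence $E_2\le-\Delta/\sum f^2$, which proves (A).

From now on $\theta$ is small, and the repulsion between distant steps can no longer be discarded. Put $f(r+1)/f(r)=e^{-k_r}$ and $\Omega(y)=e^y-1-y$. Equation (\ref{pair}) is solved by a fixed point of
\[
k_r=\theta w_r+\sum_{m>r}\big[\theta^2v_m-\Omega(k_{m-1})-\Omega(-k_m)\big].
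\]
On the ball $\sup_rr^2|k_r-\theta w_r|\le\theta$ the bracket is $O(\theta^2m^{-3})$, with Lipschitz constant $O(\theta m^{-3})$. The map is therefore a contraction, and
\begin{equation}
k_r=\theta w_r+O(\theta^2/r^2),\qquad
\ln\frac{f(r)}{f(r')}=-\theta\ln\frac r{r'}+O\Big(\theta\Big|\frac1r-\frac1{r'}\Big|\Big).\label{kf}
\end{equation}
Dividing Eq.~(\ref{pair}) by $f(r)$ and summing gives $1-f(2)+2\sum_r(\cosh k_r-1)=gw_1/2$. Thus
\begin{equation}
u_2=2+g\sum_{r\ge1}v_r-\tfrac12Sg^2+O(g^3).
\end{equation}

Our main task is to prove that, for $S>\pi^2/12$ and all $N$,
\begin{equation}
\av{H_0}\ge c\,\big(\cD+\theta^2\av\cC\big).\label{main}
\end{equation}
We first bound $W$ by a positive function $\cR$ that vanishes for two steps. We then bound $\av\cR$ by $\cD+\av\cC$. Last, we evaluate $\av W$ in states that could violate Eq.~(\ref{main}).

The influence on step $i$ of the steps beyond its neighbors is measured by
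\begin{equation}
m_i=\Big|\sum_{|j-i|\ge2}\frac1{x_i-x_j}\Big|+\Big(\sum_{|j-i|\ge2}|x_i-x_j|^{-4/3}\Big)^{3/4}.
\end{equation}
This does not depend on $x_{i\pm1}$, and $\sum_{|j-i|\ge2}|x_i-x_j|^{-q}\le m_i^q$ for $q\ge4/3$. In every configuration,
\begin{equation}
\sum_im_i^p\le(Cp)^p\sum_iR_i^{-p}\qquad(p\ge2).\label{riesz}
\end{equation}
To see this, let $\varrho=\sum_{1<i<N}R_i^{-1}1_{[x_{i-1},x_{i+1}]}$, so that $\int\varrho^{p+1}\le2^p\sum R_i^{-p}$. The primitive of $\varrho$ differs from the step counting function by at most 2. Replacing a sum over steps by an integral against $\varrho$ therefore costs at most twice the total variation of the summand.

Apply this to the two kernels in $m_i$, truncated at $d_i=\min(R_{i-1},R_{i+1})$. The neighbors $i\pm1$ add at most two terms, at distance at least $d_i$. We obtain
\[
m_i\le C\big[d_i^{-1}+\mathsf M\varrho(x)+\mathsf H^*\varrho(x)\big]\qquad(|x-x_i|\le d_i/2),
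\]
where $\mathsf M$ is the Hardy--Littlewood maximal operator and $\mathsf H^*$ is the maximal truncated Hilbert transform. Their norms on $L^{p+1}$ are $O(p)$ \cite{graf}. The intervals overlap at most five times, so $\sum d_im_i^{p+1}\le(Cp)^{p+1}\sum R_i^{-p}$. H\"older's inequality and $\sum d_i^{-p}\le2\sum R_i^{-p}$ give Eq.~(\ref{riesz}).

Now define
\begin{equation}
\cR=\sum_i\big[(m_i/r_{i-1})^{4/3}+(m_i/r_i)^{4/3}+R_i^{-9/4}\big].
\end{equation}
By Eq.~(\ref{riesz}), $\sum m_i^p\le(Cp)^p\cR$ for $p\ge9/4$. For any triple of steps, consecutive or not, let $a$ and $b$ be the distances from the middle step to the outer two. Since $1/(r_{i-1}r_i)\le m_{i-1}/r_{i-1}+m_{i+1}/r_i$,
\begin{equation}
\sum_{\rm triples}(ab)^{-4/3}\le\sum_i\big(r_{i-1}^{-4/3}+m_i^{4/3}\big)\big(r_i^{-4/3}+m_i^{4/3}\big)\le C\cR.\label{triples}
\end{equation}

To expand $W$, label the bonds of the chain by half-integers $z$. Let $k(z)$ be the odd function with $k(r+\frac12)=k_r$ and $k(\frac12)=k_0=0$. Define $w(z)$ likewise, with $w(\frac12)=0$. Put
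\[
y_z=\sum_jk(z-x_j),\qquad h_z=\sum_jw(z-x_j),\qquad \sigma_z=n_{z-1/2}-n_{z+1/2}.
\]
A hop across $z$ multiplies $J$ by $e^{-\sigma_zy_z}$. Both $\sum_z\sigma_zy_z$ and the potential are sums over pairs, and $W$ vanishes for a single pair. Hence, exactly,
\begin{equation}
W(X)=\sum_{i<j}\Gamma(\{x_i,x_j\})-\Gamma(X),\qquad\Gamma(X)=\sum_z\Omega(-\sigma_zy_z).\label{exactW}
\end{equation}
Replace $\Omega(y)$ by $y^2/2$ and use $\sigma_z^2=n_{z-1/2}+n_{z+1/2}-2n_{z-1/2}n_{z+1/2}$. The pair terms cancel, leaving $\sum_zn_{z-1/2}n_{z+1/2}y_z^2-\sum_{\rm triples}K(a,b)$, where
\[
K(a,b)=k_a(k_{a+b}-k_{b-1})+k_{a-1}(k_{a+b-1}-k_b)+k_bk_{a+b}+k_{b-1}k_{a+b-1}.
\]
This kernel is symmetric. For $a\le b$, each of its first two terms equals $-\theta^2/[b(a+b)]$ and each of its last two equals $+\theta^2/[b(a+b)]$, up to $O(\theta^2/ab^2)$. Therefore
\begin{equation}
|K(a,b)|\le\frac{C\theta^2}{ab(a+b)}\le C\theta^2(a+b)^{-1/3}(ab)^{-4/3}.\label{K}
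\end{equation}
We claim that
\begin{equation}
W=\theta^2\sum_zn_{z-1/2}n_{z+1/2}h_z^2-\sum_{\rm triples}K(a,b)+O(\theta^3\cR),
\qquad|W|\le C\theta^2\cR.\label{W}
\end{equation}
Put $\mu_i=m_i+m_{i+1}$. At the bond joining a pair with $r_i=1$, Eq.~(\ref{kf}) gives $|h_z|\le C\mu_i$ and $|y_z-\theta h_z|\le C\theta^2\mu_i$. The sum of $\mu_i^2\le\mu_i^{4/3}+\mu_i^{8/3}$ over such pairs is at most $C\cR$. It remains to treat the part $\Omega_3(y)=\Omega(y)-y^2/2$ in Eq.~(\ref{exactW}).

Call the pair $(i,i+1)$ isolated if $r_i\mu_i\le1/4$. Then $r_{i\pm1}\ge3r_i$, so isolated pairs are disjoint and have the same allowed hops as a free pair. At each bond involved, the other steps add $\bar y+O(\theta r_i\mu_i^2)$ to $y_z$, with a common $\bar y=O(\theta\mu_i)$. The term linear in $\bar y$ cancels between the two outward hops, and between the two inward hops. Here $\Omega_3'=O(\theta^2/r_i^2)$ and $\Omega_3''=O(\theta/r_i)$. These hops therefore cancel the free-pair term up to $C\theta^3\mu_i^2/r_i\le C\theta^3(\mu_i/r_i)^{4/3}$.

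A step in no isolated pair has $|y_z|\le C\theta\tilde\mu_i$ at both its bonds, where $\tilde\mu_i=m_{i-1}+m_i+m_{i+1}$. Such steps contribute at most $C\theta^3\sum\tilde\mu_i^3e^{C\theta\tilde\mu_i}$. Expanding the exponential and using Eq.~(\ref{riesz}) bounds this by $C\theta^3\cR$. The remaining free-pair terms are $O(\theta^3|x_i-x_j|^{-3})$ and sum to at most $C\theta^3\sum m_i^3$. This proves Eq.~(\ref{W}).

We next prove three inequalities of Hardy type:
\begin{align}
\Big\langle\sum_iR_i^{-2-\alpha}\Big\rangle&\le C(\alpha+2\theta)^{-3}\big(\cD+\av\cC\big)\qquad(\alpha=0,\tfrac14),\label{H1}\\
\av\cR&\le C\big(\cD+\av\cC\big),\label{H2}\\
\av\cP&\le C\ell^{1+2\theta}\Big(\cD+\Big\langle\sum_iR_i^{-2}\Big\rangle+N\ell^{-2}\Big)\qquad(\ell\ge1).\label{H3}
\end{align}
Fix all steps except $i\pm1$, and write $a=r_{i-1}$ and $b=r_i$. Then $J^2$ is proportional to $[f(a)f(b)f(a+b)]^2\omega_-(a)\omega_+(b)$, where
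\[
\omega_+(b)=\prod_{|j-i|\ge2}\frac{f(|x_i+b-x_j|)^2}{f(|x_i-x_j|)^2}
\]
and $\omega_-$ is its mirror image. Let $M\ge1$ be a constant, and suppose $b\le M/m_i$. At most $(2M)^{4/3}$ steps in the product lie within $2b$ of $x_i$. For each of them $b/|x_i-x_j|\le M$, and the ratio of the two distances lies between $1-b/R_{i+1}$ and $1+M$. Every other factor has logarithm $-2\theta b/(x_i-x_j)+O(\theta b^2/|x_i-x_j|^2)$, and the sum of these is at most $C_M\theta$ in modulus. For small $\theta$ it follows that
\begin{equation}
\tfrac12\le\omega_+(b)\le2(1-b/R_{i+1})^{-1/4}.\label{omega}
\end{equation}

Let $Q$ be the rectangle of allowed $(a,b)$ with $a,b\le M/m_i$, and let $Q_n=Q\cap[1,2^n]^2$. Give $Q$ the product weight $\nu=(ab)^{-2\theta}\omega_-\omega_+$. By Eq.~(\ref{omega}), each factor has mass comparable to $L^{1-2\theta}$ on an allowed interval $[1,L]$. On that interval the Cauchy--Schwarz inequality gives
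\begin{equation}
(\max\phi-\min\phi)^2\le L^{1+2\theta}\sum_{b<L}b^{-2\theta}[\phi(b+1)-\phi(b)]^2.\label{osc}
\end{equation}
Each factor thus has Poincar\'e constant at most $CL^2$. Variance is subadditive for product measures, so
\[
\sum_{Q_n}\nu\,(\phi-\phi_n)^2\le C4^nD_n .
\]
Here $\phi_n$ is the $\nu$-mean on $Q_n$, and $D_n$ sums $\sqrt{\nu\nu'}(\phi-\phi')^2$ over the edges of $Q_n$.

Put $\gamma=\alpha+2\theta$ and $\lambda_n=2^{-(2+\gamma)n}\nu(Q_n)$. The mass estimate gives $\lambda_n\le C2^{-\gamma(n-j)}\lambda_j$ for $j\le n$. Together with the Poincar\'e inequality it also gives $\lambda_n(\phi_n-\phi_{n-1})^2\le C2^{-\gamma n}D_n$. Write $\phi_n$ as $\phi(1,1)$ plus its increments and apply Young's convolution inequality. This yields
\[
\sum_Q\frac{\nu\phi^2}{(a+b)^{2+\gamma}}
\le C\sum_n\big(\lambda_n\phi_n^2+2^{-\gamma n}D_n\big)
\le\frac C{\gamma^2}\Big[\phi(1,1)^2+\sum_n2^{-\gamma n}D_n\Big].
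\]
In the last sum an edge carries the total factor at most $C\gamma^{-1}(a+b)^{-2\theta}$. Also, $J^2$ is comparable to a fixed multiple of $(a+b)^{-2\theta}\nu$. Sum over the fixed steps and over $i$, which uses each edge at most twice. This gives Eq.~(\ref{H1}) for the terms with $R_i\le M/m_i$. The other terms total at most $\sum(m_i/M)^{2+\alpha}$. By Eq.~(\ref{riesz}) we can fix $M$ so that this is at most half the left side, and Eq.~(\ref{H1}) follows.

For Eqs.~(\ref{H2}) and (\ref{H3}) we move step $i+1$ alone, over the range
\[
r_i\le L_i=\max\big\{1,\lfloor\min(1/2m_i,\,r_{i-1},\,\ell)\rfloor\big\}.
\]
The length $L_i$ does not depend on $x_{i+1}$. The whole range is allowed, and on it $J^2$ is comparable to a fixed multiple of $r_i^{-2\theta}$. Equation (\ref{osc}) then gives
\begin{equation}
\max_{r_i\le L_i}\psi^2\le CL_i^{2\theta-1}\sum_{r_i\le L_i}\psi^2+CL_i^{1+2\theta}\sum JJ'(\phi-\phi')^2,\label{sup}
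\end{equation}
where the last sum runs over the edges in the range and is empty if $L_i=1$. In every configuration,
\begin{equation}
1/\max(r_i,L_i)\le C(m_i+R_i^{-1}+\ell^{-1}).\label{Li}
\end{equation}
Equation (\ref{H3}) follows from $L_i^{2\theta-1}\le\ell^{1+2\theta}L_i^{-2}$ and Eqs.~(\ref{riesz}), (\ref{sup}) and (\ref{Li}).

For Eq.~(\ref{H2}) take $\ell=\infty$, multiply Eq.~(\ref{sup}) by $(m_i/r_i)^{4/3}$, and sum over $r_i\le L_i$. The gradient terms give at most $C\cD$, since $m_i^{4/3}L_i^{1+2\theta}\le1$ when $L_i>1$. The other terms give at most $C\av{\sum(m_i+R_i^{-1})^{7/3-2\theta}}$. When $r_i>L_i$, Eq.~(\ref{Li}) gives $(m_i/r_i)^{4/3}\le C(m_i+R_i^{-1})^{8/3}$. Both exponents are at least $9/4$, so Eqs.~(\ref{riesz}) and (\ref{H1}) apply. Reflection handles the terms with $r_{i-1}$, and Eq.~(\ref{H2}) is proved.

We can now identify the constant $\pi^2/12$. Let $K_0=\lim_{\theta\to0}K/\theta^2$, which is $K$ with $w(z)$ in place of $k(z)$. Evaluate $\frac12\sum_{i,\pm}h_{x_i\pm1/2}^2$ on a full block of $L$ sites in two ways. Expanding the squares gives $L[2S+\sum K_0]+o(L)$. On the other hand $w_r=1/r+O(r^{-2})$, so the same quantity is $L\int_0^1\ln^2[x/(1-x)]\,dx+o(L)$. The integral equals $\pi^2/3$, whence
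\begin{equation}
\sum_{a,b\ge1}K_0(a,b)=\frac{\pi^2}3-2S.\label{sumK}
\end{equation}
For $N=3$ the function $\cR$ is summable over $(a,b)$, while $J$ is bounded and tends to 1. Dominated convergence in Eq.~(\ref{W}) gives
\[
\theta^{-2}\sum_{a,b}J^2W\longrightarrow2S-\sum K_0=4\big(S-\pi^2/12\big).
\]
Cutting $\phi=1$ off at $a+b\sim L$ costs $O(L^{-6\theta})$ per unit length, which tends to zero at fixed $\theta$. So $S<\pi^2/12$ implies $E_3(u_2)<0$ for small $\theta$. Continuity of $E_3$ in $u$ gives the second half of (B).

When $S>\pi^2/12$ the induced three-step force is repulsive, but large dense clusters must still be excluded. Put $\kappa=2S-\pi^2/6>0$. Equations (\ref{W}) and (\ref{H2}) give
\begin{equation}
\tfrac12\cD-C\theta^2\av\cC\le\av{H_0}\le2\cD+C\theta^2\av\cC.\label{two}
\end{equation}
Thus Eq.~(\ref{main}) follows once $\av{H_0}\ge\frac12\kappa\theta^2\av\cC$ is known for all small $\theta$. Suppose this fails along a sequence of states with $\theta\to0$ and arbitrary $N$. By Eq.~(\ref{two}) we have $\av\cC>0$, and we rescale the states so that $\av\cC=1$. Then $\cD=O(\theta^2)$ and $\av\cR\le C$. For a function $F$ of the configuration, define
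\[
\lm F=\lim\Big\langle\sum_{x\in\mathbb Z}F(X-x)\Big\rangle,
\]
passing to a subsequence on which the countably many bounded averages used below converge.

These limits are invariant under local rearrangements, an idea borrowed from the one-block estimate for hydrodynamic limits \cite{gpv}. Write $h=h_{1/2}$. Call $F$ \emph{tame} if it is bounded by a polynomial in $|h|$ and vanishes unless some fixed window $[-L,L]$ holds at least three steps. The leftmost step $i$ in the window has $m_i\ge1/(2L)$ and $|h|\le m_i+C_L$. Hence $\sum_x|F(X-x)|\le C_F\cR$.

Let $\delta F$ be the change in $F$ when two given neighboring sites are exchanged. It is also tame. On an edge across the bond $z$,
\[
|\psi-\psi'|\le\sqrt{JJ'}\,|\phi-\phi'|+\tfrac12|y_z|\,|\psi+\psi'|,
\]
and $|y_z|\le C_z\theta(1+|h|)$. Now $\av{\sum_x\delta F(X-x)}$ is a sum of terms $\delta F\,(\psi^2-\psi'^2)$, one for each edge. By the Cauchy--Schwarz inequality its modulus is at most $C_F(\cD^{1/2}+\theta)$, which tends to zero. So for tame $F$, the limit $\lm F$ is unchanged by every finite permutation of sites.

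In particular, any product of three distinct occupation numbers has limit 1. All products of four have a common limit $M_4\in[0,1]$. Equations (\ref{triples}) and (\ref{K}) control the triples of large diameter uniformly, so Eqs.~(\ref{W}) and (\ref{sumK}) give
\begin{equation}
\lim\theta^{-2}\av W=\lm{n_0n_1h^2}-\frac{\pi^2}3+2S.\label{limW}
\end{equation}

We split $h$ into a fluctuating part and a smooth part. For an integer $\ell$, define real functions $\rho$ and $\tau$ by
\begin{equation}
\pi\rho(x)+\mathrm i\tau(x)=\sum_j\frac{\mathrm i}{x+\mathrm i\ell-x_j},\label{cauchy}
\end{equation}
evaluated at $x=\frac12$ when no argument is shown. With $t_r=(r+\frac12)/[(r+\frac12)^2+\ell^2]$ we have
\[
h\pm\tau=\sum_{r\ge1}(w_r\pm t_r)(n_{-r}-n_{r+1}).
\]
Expand the factor $h-\tau$ in $n_0n_1(h-\tau)(h+\tau)$. Each term is tame. At a pair $(i,i+1)$, the terms with $r>L$ total at most $C_\ell L^{-2/3}\mu_i^{7/3}$, so the limit may be taken term by term. Exchanging the sites $-r$ and $r+1$ removes all of $h+\tau$ except its $r$th term. Therefore
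\begin{equation}
\lm{n_0n_1(h^2-\tau^2)}=2(1-M_4)\sum_r(w_r^2-t_r^2)=2S(1-M_4)+O(1/\ell).\label{fluct}
\end{equation}

For the smooth part we use the subharmonic method familiar from conjugate function inequalities \cite{pich}. Fix a small rational $\eta>0$ and set
\[
\Phi=(\rho-\eta)_+^2\tau^2-\frac{\pi^2}6(\rho-\eta)_+^4 .
\]
As a function of $(\pi\rho,\tau)$, this is continuously differentiable, and its Laplacian is $2\pi^{-2}\tau^21_{\rho>\eta}\ge0$. The right side of Eq.~(\ref{cauchy}) is analytic in $x+\mathrm i\ell$. In each configuration, $\Phi$ is therefore subharmonic in the half plane $\ell>0$, with bounded support. So $\int\Phi\,dx$ is convex in $\ell$ and vanishes for large $\ell$, which forces
\begin{equation}
\int\Phi\,dx\ge0.\label{sub}
\end{equation}

The errors in applying Eq.~(\ref{sub}) are controlled by $B=(1+\tau^2)1_{\rho>\eta/2}$, which is tame for $\ell\ge C/\eta$. The sum in Eq.~(\ref{cauchy}) varies by $O(1/\ell)$ over a unit cell, and differs by $O(1/\ell)$ from the corresponding integral against $\varrho$. On the cell, $B$ is thus at most $C_\eta$ times the fourth power of the modulus of that integral. The $L^4$ bound for the Hilbert transform \cite{graf} gives $\sum_xB(X-x)\le C_\eta\int\varrho^4\le C_\eta\cR$. Hence $\lm B\le C_\eta$ uniformly in $\ell$.

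Write $\simeq$ and $\gtrsim$ for relations that hold up to $C_\eta/\ell$. Replacing the integral in Eq.~(\ref{sub}) by a sum over bonds gives $\lm\Phi\gtrsim0$. Next let $\chi=(1-\eta/\rho)_+^2$, and let $\Psi$ be $\chi\tau^2$ or $\rho\chi^2$. Permuting at most six sites changes $\rho$ and $\tau$ by $O(1/\ell)$, and so changes $\Psi$ by at most $C_\eta B/\ell$. For $j=2,3$, the sites in $\lm{n_0\cdots n_{j-1}\Psi}$ can thus be replaced by any $j$ distinct sites, with error at most $C_\eta/\ell$. Average over these sites with the Poisson weights that define $\rho$. The weights are $O(1/\ell)$ and sum to $1+O(1/\ell)$, so $\lm{n_0\cdots n_{j-1}\Psi}\simeq\lm{\rho^j\Psi}$. Using $\chi\le1$ and $\rho\chi^2\ge\rho-4\eta$, we find
\[
\lm{n_0n_1\tau^2}\gtrsim\lm{(\rho-\eta)_+^2\tau^2}
\gtrsim\frac{\pi^2}6\lm{(\rho-\eta)_+^4}
\simeq\frac{\pi^2}6\lm{n_0n_1n_2\,\rho\chi^2}
\gtrsim\frac{\pi^2}6(M_4-4\eta).
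\]
Let $\ell\to\infty$ and then $\eta\to0$. With Eqs.~(\ref{limW}) and (\ref{fluct}) this gives
\begin{equation}
\lim\theta^{-2}\av W\ge2S(1-M_4)+\frac{\pi^2}6M_4-\frac{\pi^2}3+2S=\kappa\,(2-M_4)\ge\kappa .
\end{equation}
This contradicts $\av{H_0}<\frac12\kappa\theta^2$. Equation (\ref{main}) is proved, and with it (B). The number $\kappa$ that fixes the sign of the three-step force thus controls clusters of every size and density.

We turn to (C), beginning with the lower bounds. Equations (\ref{main}) and (\ref{H1}) give $\av{H_0}\ge c_g(\cD+\av{\sum R_i^{-2}})$. In Eq.~(\ref{H3}) take $\ell^{1+2\theta}$ to be a small $g$-dependent multiple of $1/\Delta$. Then for every $N$,
\begin{equation}
\av H\ge c_g\Big\langle\sum_iR_i^{-2}\Big\rangle-C_gN\Delta^{2\beta}.\label{lower}
\end{equation}
This contains the lower bound in Eq.~(\ref{expo}).

For $2\le n\le g^{-1/2}$ we need constants independent of $g$. Mark two of the $n$ steps, delete their sites and close up the chain. The marked configuration is specified by the remaining positions $Y_j$ and by two insertion points $x\le x'$. The marked steps touch exactly when $x=x'$. Changing an insertion point by one either makes a hop or leaves $X$ unchanged. An insertion changes $\ln f$ by $O(\theta/|j-l|)$ for each unmarked pair $(j,l)$ that straddles it, and these changes total $O(\theta n)$. At fixed $Y$, therefore, $J^2$ is comparable to a fixed multiple of
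\[
(1+|x-x'|)^{-2\theta}\prod_j\big[(1+|x-Y_j|)(1+|x'-Y_j|)\big]^{-2\theta}.
\]

Extend $\phi$ symmetrically in $x,x'$, and cover the diagonal by disjoint squares $[x_0,x_0+\ell)^2$ with integer $\ell\ge2$. On one square, replace $1+|x-x'|$ by $\ell$ and each other distance factor by $\ell+|x_0-Y_j|$. This gives a constant $Z$ with $J^2\ge cZ$. On the diagonal,
\[
J^2\le CZ\ell^{2\theta}\prod_j\Big(1+\frac{2\ell}{1+|x-Y_j|}\Big)^{4\theta}.
\]
Since $8\theta n\le\frac12$, H\"older's inequality shows that the product has bounded mean square. Combine the Cauchy--Schwarz inequality with the trace inequality
\[
\Big(\ell^{-1}\sum_{\rm diagonal}\phi^4\Big)^{1/2}\le C\Big(\ell^{-2}\sum_{\rm square}\phi^2+\sum_{\rm square}|\nabla\phi|^2\Big),
\]
which is the $H^1\to L^4$ trace theorem for the piecewise linear interpolation of $\phi$. Summing over squares and over $Y$ counts each configuration at most $n^2$ times and each edge at most $2n$ times. Thus
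\[
\av\cP\le C\ell^{1+2\theta}\big(n\cD+n^2\ell^{-2}\big).
\]
Choose $\ell^{1+2\theta}$ to be a small multiple of $1/(n\Delta)$ and use $\av{H_0}\ge c\cD$. This proves the lower bound in Eq.~(\ref{nmer}), including the case $n=2$.

For the upper bound let $3\le n\le g^{-1/2}$, so that $\theta n^2\le\frac12$, and let $\ell\ge Cn^2$ be an integer. On $0\le x_i\le\ell$ take
\begin{equation}
\phi=(R_{\min}/\ell)^{4\theta}\prod_i\sin(\pi x_i/\ell),\qquad R_{\min}=\min_iR_i,\label{trial}
\end{equation}
and set $\phi=0$ elsewhere. Regard the product of squared sines as the law of $n$ independent points, each with site probabilities at most $2/\ell$. After rescaling, $J^2$ is comparable to $\prod_{i<j}(\ell/|x_i-x_j|)^{2\theta}\ge1$ on distinct points. Given up to three of the points, the product of all factors involving any other point has bounded expectation. This follows from H\"older's inequality, because $\theta n(n-1)\le\frac12$.

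With probability at least $\frac12$, the points are distinct and $R_{\min}\ge c\ell n^{-3/2}$, so that $(R_{\min}/\ell)^{4\theta}\ge c$. The same holds conditionally on a given pair being adjacent. The norm is therefore comparable to one, and
\[
\av\cP\ge cn^2\ell^{2\theta-1},\qquad\av\cC\le Cn^3\ell^{-2+6\theta-8\theta}.
\]
Differences of the sines contribute at most $Cn\ell^{-2}$ to $\cD$. A hop changes $R_{\min}$ only if it moves an end of a smallest triple. The contribution of the first factor in Eq.~(\ref{trial}) is thus at most
\[
\frac{C\theta^2n^3}{\ell^2}\sum_{a+b\le\ell}\frac1{(a+b)^2}\Big(\frac{a+b}\ell\Big)^{8\theta}\Big(\frac{\ell^3}{ab(a+b)}\Big)^{2\theta}
\le\frac{C\theta n^3}{\ell^2}\le\frac{Cn}{\ell^2}.
\]
Equation (\ref{two}) now gives $E_n\le Cn\ell^{-2}-c\Delta n^2\ell^{2\theta-1}$. Taking $\ell^{1+2\theta}$ to be a large multiple of $1/(n\Delta)$ proves the upper bounds in Eqs.~(\ref{nmer}) and (\ref{expo}). Comparison with the size $\lfloor g^{-1/2}\rfloor$ excludes every $n<c\,g^{-1/2}$. Since $2\beta>1$, the slope of $e$ vanishes at the onset. This completes (C).

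The same estimates apply at nonzero miscut. Confine $N$ steps to $L$ sites, and let $e(u,s)$ be any limit point of the ground state energy per step as $N,L\to\infty$ with $N/L\to s$. Since $\sum_{1<i<N}R_i\le2L$, convexity and Eq.~(\ref{lower}) give $e(u,s)\ge c_gs^2-C_g\Delta^{2\beta}$. For $s\le c\Delta^\beta$, place copies of the state (\ref{trial}) with $n=3$ at equal spacing. Their mutual repulsion is $O(s^2)$ per step, so $e(u,s)\le Cs^2-c\Delta^{2\beta}$. Under the hypotheses of (C), therefore,
\begin{equation}
e(u,s)<0\quad\text{for }s<c\,\Delta^\beta,\qquad\qquad e(u,s)>0\quad\text{for }s>C_g\Delta^\beta .
\end{equation}
This balance between binding and step repulsion is the criterion used in Ref.~\cite{szs} to estimate the shift of the transition. Here it occurs at $s\sim\Delta^\beta$ with $\beta=1/\sqrt{1+2g}$. We do not claim that the free energy is singular there at $s>0$.

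These results bear on both earlier pictures. The exponent is that of the two-line and continuum theories \cite{lassig,bhat,ln}, now established on the lattice uniformly in the number of steps. The first-order mechanism of Ref.~\cite{szs} holds for $g\ge4$, but it fails at small $g$, as does the preemption by trimers. The $1$--$n$ lines were conjectured in Ref.~\cite{szs2} to merge asymptotically as $g\to0$. By (B) and $E_n\le E_2$, they coincide exactly for $g<g_0$. Equation (\ref{nmer}) extends the $n^2$ growth of the binding energy per particle of McGuire's contact gas \cite{mcg}. It shows that the pure model passes directly from single steps to large bunches, with no extra structure in the potential.

The exponent measured on silicon, $\beta=0.42\pm0.1$ \cite{song}, is far below the weak-coupling value, which is close to 1. Those surfaces therefore do not appear to lie in the regime of (C). The criterion in (B) is, however, sensitive to atomic-scale forces. A second-neighbor attraction of only $0.1g$ lowers $S$ to about $0.78$, and trimers then bind first.

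Some questions remain open. Our argument gives no numerical value for $g_0$, so it does not settle the intermediate couplings $g<4$ examined numerically in Refs.~\cite{szs,szs2}. We have bounded the size of the first bunches only from below. We have not treated $S=\pi^2/12$, or the order of the transition when $S<\pi^2/12$. For the pure model we conjecture that $u_*=u_2$ at every $g$.

\end{document}
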